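\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Conditioned random walks]{The exact rate of the heat kernel approximation\\ for conditioned random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S_n)$ be a centered random walk with finite variance, and let $\tau_x$ be the first time at which $x+S_n$ is negative. For lattice walks with a moment of order $2+\delta$, Grama and Xiao approximated $\PP(x+S_n=y,\tau_x>n)$ by a normalized heat kernel, uniformly in $x$ and $y$, at the rate $n^{-\delta/(8(3+\delta))}\log n$. We find the exact order of the error for every lattice law with finite variance: it is $\E[X_1^2\min(1,|X_1|/\sqrt n)]$. In particular, a moment of order $2+\delta\le3$ gives the rate $n^{-\delta/2}$, and the rate $n^{-1/2}$ holds if and only if the third moment is finite. The upper bound also decays in $|x-y|$. For every $\delta>0$ we determine the sharp zone in which the approximation is an asymptotic equivalence. We deduce a local theorem for $\tau_x$, and we extend the upper bound and the equivalence to non-lattice walks.
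\end{abstract}
\maketitle

\section{Introduction}
Consider a random walk $S_n=X_1+\dots+X_n$ whose increments are independent copies of a centered variable $X$ with variance $\sigma^2\in(0,\infty)$. Put $\tau_x=\inf\{k\ge1:x+S_k<0\}$ and
\[
P_n(x,y)=\PP(x+S_n=y,\ \tau_x>n-1).
\]
In this introduction $X$ is integer-valued with maximal span $1$, and $x,y\ge0$ are integers.

The asymptotics of $P_n(x,y)$ were obtained by Caravenna \cite{Car} and by Vatutin and Wachtel \cite{VW} for a walk started at the origin, and by Uchiyama \cite{Uch} and Doney \cite{Don} for other starting points. These results take different forms according to the sizes of $x/\sqrt n$ and $y/\sqrt n$. Building on \cite{GX1}, Grama and Xiao \cite{GX2} covered all regimes with the single main term
\begin{equation}\label{q}
q_n(x,y)=\frac{V(x)\check V(y)}{xy}\,\psi_{\sigma^2n}(x,y).
\end{equation}
Here $\psi_t$ is the Dirichlet heat kernel of the half-line, and $V,\check V$ are the harmonic functions of the killed walk and of its reversal. The natural scale of $q_n$ is a quantity $W_n(x,y)$, of order $n^{-3/2}\min(1+x,\sqrt n)\min(1+y,\sqrt n)$. If $\E|X|^{2+\delta}<\infty$, their main theorem gives
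\begin{equation}\label{GX}
|P_n(x,y)-q_n(x,y)|\le c\,W_n(x,y)\,n^{-\frac{\delta}{8(3+\delta)}}\log n .
\end{equation}
They deduce that $P_n\sim q_n$ for $(x-y)^2\le b\sigma^2n\log n$, where $b<\frac{\delta}{4(3+\delta)}$.

Better rates are known in related problems. Under a third moment, Denisov, Tarasov and Wachtel \cite{DTW3,DTW4} proved Berry--Esseen inequalities of order $n^{-1/2}$, with absolute constants, for the distribution function of the killed walk. They note in \cite{DTW3} that for $x=0$ their method can be adapted to give $n^{-\delta/2}$ when $\delta<1$. Expansions of the local probabilities were obtained in \cite{DTW1,DTW2} for $x=0$, and recently by Tarasov \cite{Tar} for arbitrary endpoints. They include terms of higher order, which we do not consider. However, they require at least three moments, and each regime of $(x,y)$ has its own expansion and remainder.

We determine the true size of the error in \eqref{GX}, assuming only that the variance is finite. Set
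\begin{equation}\label{Lam}
\Lambda(r)=\E\Big[X^2\min\Big(1,\frac{|X|}r\Big)\Big],\qquad
\omega_n(r)=\frac{\Lambda(\sqrt n+|r|)}{(1+|r|/\sqrt n)^2}.
\end{equation}
Theorems \ref{T1} and \ref{T2} state that
\[
|P_n(x,y)-q_n(x,y)|\le c\,W_n(x,y)\,\omega_n(x-y),\qquad
\sup_{x,y}\frac{|P_n(x,y)-q_n(x,y)|}{W_n(x,y)}\asymp\Lambda(\sqrt n).
\]
The lower bound holds for each individual law. With three moments, the rate $n^{-1/32}\log n$ in \eqref{GX} becomes $n^{-1/2}(1+|x-y|/\sqrt n)^{-3}$. Theorem \ref{T3} shows that a moment of order $2+\delta$, for any $\delta>0$, gives $P_n\sim q_n$ in the zone
\begin{equation}\label{zone}
(x-y)^2\le\sigma^2n\big(\delta\log n+(2+\delta)\log\log n+M\big).
\end{equation}
Here $M$ is any constant, and it cannot be replaced by a sequence tending to infinity. For unconditioned sums, non-uniform bounds of this shape go back to Bikelis \cite{Bik}, and zones of this type to Rubin and Sethuraman \cite{RS} and Michel \cite{Mic}.

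As in \cite{GX2}, we cut the path into three segments and reverse the last one. In \cite{GX2} the killing on a short middle segment is discarded, at the cost of a power of $n$. We take three segments of comparable length and keep the killing. On the middle segment we use an approximate reflection principle, an idea taken from \cite{DTW3,DTW4}; we separate large overshoots as in \cite{Tar}. The resulting error is large near the boundary, but it is integrable against the laws of the two outer segments. The outer segments then act only on smooth odd solutions of the heat equation, where Lindeberg's method loses nothing.

Section \ref{S2} fixes the notation. The results are stated in Section \ref{S3} for lattice walks and in Section \ref{S4} for non-lattice walks. Section \ref{S5} contains the estimates common to both cases, and Sections \ref{S6} and \ref{S7} complete the proofs.

Constants $c$ may depend on the law of $X$ and on fixed parameters, but never on $n$ or on the endpoints. We write $A\lesssim B$ for $A\le cB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. We put $t^\pm=\max(\pm t,0)$.

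\section{Notation and background results}\label{S2}
Throughout, $\E X=0$ and $0<\sigma^2=\E X^2<\infty$. A check marks objects attached to the reversed walk, whose increments are distributed as $-X$. Time reversal gives $P_n(x,y)=\check P_n(y,x)$.

For $x\ge0$, let $O_x=-(x+S_{\tau_x})$ be the overshoot, and put
\[
g(x)=\E O_x,\qquad V(x)=x+g(x).
\]
It is classical that $V(x)\asymp1+x$ and that $V(x+S_j)\one_{\{\tau_x>j\}}$ is a martingale. For $x<0$, set $V(x)=\E[V(x+X);x+X\ge0]$.

Let $\phi_t$ be the centered normal density of variance $t$, and let $\phi=\phi_1$, with distribution function $\Phi$. The heat kernel is
\[
\psi_t(x,y)=\phi_t(x-y)-\phi_t(x+y)=\phi_t(x-y)(1-e^{-2xy/t}).
\]
It satisfies $\int_0^\infty\psi_s(x,z)\psi_t(z,y)dz=\psi_{s+t}(x,y)$. Quotients such as \eqref{q} are extended by continuity to $xy=0$. Following \cite{GX2}, put $H=2\Phi-1$, $L(u)=H(u)/u$ and $p(u,v)=\psi_1(u,v)/(H(u)H(v))$. Put also
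\[
V_n(x)=V(x)L\Big(\frac x{\sigma\sqrt n}\Big),\qquad W_n(x,y)=\frac{V_n(x)\check V_n(y)}{n^{3/2}}.
\]
Then $q_n(x,y)=\sigma^{-3}W_n(x,y)\,p(\frac x{\sigma\sqrt n},\frac y{\sigma\sqrt n})$, which is the form used in \cite{GX2}. Since $L(u)\asymp(1+|u|)^{-1}$, we have $V_n(x)\asymp\min(1+x,\sqrt n)$ for $x\ge0$.

We use two further classical facts. The first is the concentration inequality \cite[Ch.~III]{Pet}:
\begin{equation}\label{conc}
\sup_w\PP(S_j\in[w,w+1])\lesssim(j+1)^{-1/2}.
\end{equation}
For the second, let $\nu^-$ and $\nu^+$ be the renewal measures of the strict descending ladder heights, taken in absolute value, and of the weak ascending ladder heights. Splitting the path at its first minimum gives, for $x\ge0$ and $f\ge0$,
\begin{equation}\label{green}
\sum_{j\ge0}\E[f(x+S_j);\tau_x>j]=\int_{[0,x]}\nu^-(ds)\int_{[0,\infty)}\nu^+(dt)\,f(x-s+t).
\end{equation}
Both ladder heights have finite positive mean. Hence $\nu^\pm([s,s+r])\lesssim1+r$ and $\nu^\pm([0,r])\gtrsim r$, and $\nu^\pm([0,r])/r$ has a positive limit as $r\to\infty$. See \cite[Chs.~XI, XII, XVIII]{Fel} and \cite[\S19]{Spi}.

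\section{Conditioned local limit theorems in the lattice case}\label{S3}
In this section $X$ takes its values in $\hbar\Z+a$, where $\hbar$ is the maximal span. A pair $(x,y)$ is \emph{admissible} at time $n$ if $y-x\in\hbar\Z+na$.

\subsection{Main result}
\begin{theorem}\label{T1}
There is a constant $c$ such that, for all $n\ge1$ and all admissible $x,y\ge0$,
\[
|P_n(x,y)-\hbar q_n(x,y)|\le c\,W_n(x,y)\,\omega_n(x-y).
\]
\end{theorem}

We always have $\omega_n(r)\le\Lambda(\sqrt n)\to0$. If $\E|X|^{2+\delta}<\infty$ with $0<\delta\le1$, then $\omega_n(r)\lesssim n^{-\delta/2}(1+|r|/\sqrt n)^{-2-\delta}$. Summing over admissible $y\ge0$ gives the total variation bound
\[
\sum_y|P_n(x,y)-\hbar q_n(x,y)|\lesssim V_n(x)\Lambda(\sqrt n)/\sqrt n.
\]

\begin{theorem}\label{T2}
Let $\Delta_n=\sqrt n\,\sup|P_n(x,y)-\hbar q_n(x,y)|$, the supremum being over admissible $x,y\ge0$. Then $\Delta_n\asymp\Lambda(\sqrt n)$ for $n\ge1$.
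\end{theorem}

Since $W_n\lesssim n^{-1/2}$, the supremum of $|P_n-\hbar q_n|/W_n$ has the same order. The definition of $\Lambda$ now gives the following.
\begin{itemize}
\item For $0<\delta<1$, the rate is $O(n^{-\delta/2})$ if and only if $\PP(|X|>r)=O(r^{-2-\delta})$.
\item The rate is $O(n^{-1/2})$ if and only if $\E|X|^3<\infty$.
\item The rate is never $o(n^{-1/2})$.
\end{itemize}

Negative endpoints are also allowed in \cite{GX2}. To include them, let $U_n(x)=V_n(x)$ for $x\ge0$, and $U_n(x)=\E[V(x+X)(1+X);x+X\ge0]$ for $x<0$.

\begin{corollary}\label{C1}
For all $n\ge3$ and all admissible $x,y\in\R$,
\[
|P_n(x,y)-\hbar q_n(x,y)|\lesssim\Lambda(\sqrt n)\,U_n(x)\check U_n(y)\,n^{-3/2}.
\]
\end{corollary}

Suppose that $\E|X|^{2+\delta}<\infty$, and let $\delta_1=\min(\delta,1)$. Then $U_n(x)\lesssim n^{\delta_1/8}(n^{-\delta/8}+V_n(x))$. For $\delta\le1$ this holds because $U_n$ is bounded on the negative half-line, and for $\delta>1$ one splits the expectation at $X=n^{1/8}$. So Corollary \ref{C1} improves \cite[Theorem 3.1]{GX2} for every $\delta>0$ and all real $x,y$.

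\subsection{Equivalence results}
\begin{theorem}\label{T3}
Let $\delta>0$.

1. If $\E|X|^{2+\delta}<\infty$ and $M\in\R$, then $P_n(x,y)\sim\hbar q_n(x,y)$ as $n\to\infty$, uniformly in admissible $x,y\ge0$ satisfying \eqref{zone}.

2. For every sequence $M_n\to\infty$, there is an integer-valued $X$ with $\E|X|^{2+\delta}<\infty$ for which part 1 fails when $M$ is replaced by $M_n$.
\end{theorem}

\subsection{A local limit theorem for the exit time}
As in \cite{GX2}, let $\varkappa_n(x)=\sum_y\check V(y)\PP(X<-y)$, where the sum is over $y\ge0$ such that $(x,y)$ is admissible.

\begin{corollary}\label{C2}
For all $n\ge3$ and $x\in\R$,
\[
\Big|\PP(\tau_x=n+1)-\hbar\,\phi\Big(\frac x{\sigma\sqrt n}\Big)\frac{2V(x)\varkappa_n(x)}{\sigma^3n^{3/2}}\Big|\lesssim\Lambda(\sqrt n)\frac{U_n(x)}{n^{3/2}}.
\]
\end{corollary}

\section{Conditioned local limit theorems in the non-lattice case}\label{S4}
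Here $X$ is non-lattice and $v_0>0$ is fixed. Write $\varphi(t)=\E e^{\ii tX}$. Cram\'er's condition is $\limsup_{|t|\to\infty}|\varphi(t)|<1$.

\begin{theorem}\label{T4}
For every $\ee>0$ there is a constant $c_\ee$ such that, for all $n\ge1$, $x\ge0$ and intervals $I\subset[0,\infty)$ of length at least $v_0$,
\[
\Big|\PP(x+S_n\in I,\tau_x>n)-\int_Iq_n(x,y)dy\Big|\le\int_I\big(\ee\,q_n(x,y)+c_\ee W_n(x,y)\,\omega_n(x-y)\big)dy.
\]
Under Cram\'er's condition this also holds with $\ee=0$.
\end{theorem}

The term in $\ee$ corresponds to the factor $1+\alpha_n$ in \cite[Theorem 4.1]{GX2}. We do not claim a matching lower bound in the non-lattice case.

\begin{theorem}\label{T5}
Suppose that $\E|X|^{2+\delta}<\infty$ for some $\delta>0$, and let $M\in\R$. Then, as $n\to\infty$,
\[
\PP(x+S_n\in I,\tau_x>n)\sim\int_Iq_n(x,y)dy,
\]
uniformly in $x\ge0$ and in intervals $I\subset[0,\infty)$ of length at least $v_0$ whose points $y$ all satisfy \eqref{zone}.
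\end{theorem}

\section{Auxiliary statements}\label{S5}
By scaling, we assume from now on that $\sigma=1$. Except in Lemma \ref{Lfree}, which lists the cases separately, this section applies to lattice and non-lattice laws alike.

\subsection{Properties of the rate function and of the heat kernel}
Put $\Theta(s)=\Lambda(s)/s^2$, so that $\omega_n(r)=n\Theta(\sqrt n+|r|)$. Put also $\bar\omega_n=\omega_n/\omega_n(0)$. The function $\Lambda\le1$ is nonincreasing, while $s\Lambda(s)$ is nondecreasing. Hence, for $s\ge1$,
\[
\Theta(s)\gtrsim s^{-3},\qquad\Theta(s/2)\le8\Theta(s),\qquad\bar\omega_n(r)\ge\max\{\omega_n(r),(1+|r|/\sqrt n)^{-3}\}.
\]
Moreover, $\E(|X|^i;|X|>s)\le s^i\Theta(s)$ for $i=0,1,2$, and $\E(|X|^3;|X|\le s)\le s\Lambda(s)$. If $m\asymp n$, then $\omega_m\asymp\omega_n$ and $V_m\asymp V_n$. We use these facts without further mention.

For $j\ge1$ and $y\in\R$,
\begin{equation}\label{phi}
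|\phi_j'(y)|+j^{-1/2}\phi_j(y)\lesssim\sqrt j\,(\sqrt j+|y|)^{-3}\lesssim\sqrt j\,\Theta(\sqrt j+|y|).
\end{equation}
For $n/4\le t\le n$, $y\ge0$, $z\in\R$ and $0\le i\le4$,
\begin{equation}\label{der}
|\partial_z^i\psi_t(z,y)|\lesssim\min(1,y/\sqrt n)\,n^{-(i+1)/2}e^{-(|z|-y)^2/4n}.
\end{equation}
This is immediate for $y\ge\sqrt n$. For $y<\sqrt n$ it follows from $\psi_t(z,y)=-\int_{-y}^y\phi_t'(z+v)dv$.

Since $1-e^{-2t}\asymp t/(1+t)$ for $t\ge0$, we have, for $x,y\ge0$,
\begin{equation}\label{qsize}
q_n(x,y)\asymp\frac{(1+x)(1+y)}{n+xy}\,\phi_n(x-y).
\end{equation}
Together with $1\le\frac{(1+u)(1+v)}{1+uv}\le2+|u-v|$ for $u,v\ge0$, this gives
\begin{equation}\label{qW}
e^{-(x-y)^2/2n}\lesssim\frac{q_n(x,y)}{W_n(x,y)}\lesssim\Big(1+\frac{|x-y|}{\sqrt n}\Big)e^{-(x-y)^2/2n}.
\end{equation}

\subsection{A non-uniform local limit theorem}
Call a measurable $f:\R\to\R$ \emph{$C$-regular} if $|f(w)|\le C(1+|w|)^{-5}$ and, for all $j\ge1$ and $y\in\R$,
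\[
\Big|\E f(S_j-y)-\phi_j(y)\int f\Big|\le C\sqrt j\,\Theta(\sqrt j+|y|).
\]

\begin{lemma}\label{Lfree}
1. In the lattice case, $\one_{[-\hbar/2,\hbar/2)}$ is $c$-regular.

2. In the non-lattice case, for every $T\ge1$ and every interval $J\subset[-2,2]$ there are $c_T$-regular functions $f_-\le\one_J\le f_+$ with $\int(f_+-f_-)\le c/T$.

3. Under Cram\'er's condition, $\one_J$ is $c$-regular for every interval $J\subset[-2,2]$.

The constants do not depend on $J$.
\end{lemma}

\begin{proof}
Fix $j$ and $y$. Put $s=\sqrt j+|y|$, $A=s\Lambda(s)\gtrsim1$ and $\bar\varphi(t)=\E(e^{\ii tX};|X|\le s)$. If $|f(w)|\lesssim(1+|w|)^{-5}$, then \eqref{conc} gives
\begin{equation}\label{trunc}
\E\big[|f(S_j-y)|;\max_{i\le j}|X_i|>s\big]\lesssim\sqrt j\,\PP(|X|>s)\le\sqrt j\,\Theta(s).
\end{equation}
Choose $t_0\le1$ such that $|\varphi(t)|\le e^{-t^2/4}$ for $|t|\le t_0$. Let $\chi\in C^3$ be supported in $[-T,T]$, with $|\chi^{(i)}|\lesssim1$ for $0\le i\le3$. Let $\theta\in[1/2,1)$ bound $|\varphi|$ on $\operatorname{supp}\chi\setminus[-t_0,t_0]$. We claim that
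\begin{equation}\label{four}
\Big|\frac1{2\pi}\int e^{-\ii ty}\chi(t)\bar\varphi(t)^jdt-\chi(0)\phi_j(y)\Big|\lesssim(1+Tj^3\theta^j)\sqrt j\,\Theta(s).
\end{equation}
Let $G(t)=\chi(t)\bar\varphi(t)^j-\chi(0)e^{-jt^2/2}$. The left side of \eqref{four} is at most $\min(\|G\|_1,|y|^{-3}\|G'''\|_1)$. It therefore suffices to show that
\begin{equation}\label{Gi}
\|G^{(i)}\|_1\lesssim(1+Tj^3\theta^j)A\,j^{i/2-1},\qquad i=0,3.
\end{equation}

Put $\eta=|t|+j^{-1/2}$. We have
\[
|\bar\varphi|\le|\varphi|+1/j,\qquad|\bar\varphi'|\le\min(1,\eta),\qquad|\bar\varphi''|\le1,\qquad|\bar\varphi'''|\le A.
\]
On $|t|>t_0$ these bounds give $|(\chi\bar\varphi^j)^{(i)}|\lesssim Aj^i\theta^j\one_{\{|t|\le T\}}$, and the Gaussian term is exponentially small. So this region satisfies \eqref{Gi}.

On $|t|\le t_0$ write $\bar\varphi^j-e^{-jt^2/2}=\rho\Sigma$, where
\[
\rho=\bar\varphi-e^{-t^2/2},\qquad\Sigma=\sum_{k=0}^{j-1}\bar\varphi^ke^{-(j-1-k)t^2/2}.
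\]
We have $|\rho^{(i)}(0)|\le\Lambda(s)s^{i-2}$ for $i\le2$, as well as $|\rho''|\lesssim1$ and $|\rho'''|\lesssim A$. Taylor's formula gives $|\rho|\lesssim\eta^2$, and $|\rho^{(i)}|\lesssim A\eta^{3-i}$ for $i\le3$. Also, for $i\le3$,
\[
|\Sigma^{(i)}|\lesssim j\big((j\eta)^i+jA\one_{\{i=3\}}\big)e^{-jt^2/4}.
\]
Apply Leibniz' rule, using $|\rho|\lesssim\eta^2$ against the term $jA$. This gives $\int_{-t_0}^{t_0}|(\rho\Sigma)^{(i)}|\lesssim Aj^{i/2-1}$ for $i\le3$. Finally, $G=\chi\rho\Sigma+(\chi-\chi(0))e^{-jt^2/2}$, and the $i$-th derivative of the last term has $L^1$-norm $O(j^{i/2-1})$. This proves \eqref{Gi}, and hence \eqref{four}.

1. Take a smooth $\chi$ with compact support in $(-2\pi/\hbar,2\pi/\hbar)$ such that $\sum_k\chi(t+2\pi k/\hbar)=1$. For $y\in\hbar\Z+ja$, the function $e^{-\ii ty}\bar\varphi(t)^j$ has period $2\pi/\hbar$. Therefore
\[
\PP\big(S_j=y,\ \max_{i\le j}|X_i|\le s\big)=\frac\hbar{2\pi}\int e^{-\ii ty}\chi\bar\varphi^j\,dt.
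\]
Now \eqref{trunc} and \eqref{four} give the assertion for these $y$, and \eqref{phi} extends it to all $y$.

2. Let $\gamma\ge0$ be a Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$. Put $\gamma_0=\gamma*(1+|\cdot|)^{-5}$, so that $\gamma_0(w)\asymp(1+|w|)^{-5}$. If $b_1,b_2$ are the endpoints of $J$, set
\[
f_\pm(w)=\int_JT\gamma(T(w-v))dv\pm c\sum_{i=1,2}\gamma_0(T(w-b_i)).
\]
For $c$ large, $f_-\le\one_J\le f_+$. Moreover $\int(f_+-f_-)\lesssim1/T$ and $|f_\pm(w)|\lesssim(1+|w|)^{-5}$, uniformly in $T\ge1$. Apply Fourier inversion, \eqref{trunc} and \eqref{four} with $\chi(t)=\int e^{-\ii tw}f_\pm(w)dw$. Here $\theta<1$ depends only on $T$.

3. Now $\theta$ can be chosen independently of $T$. Use the functions of part 2 with $T=j$, and bound $\phi_j(y)/j$ by \eqref{phi}.
\end{proof}

In particular, for every law and all $j\ge1$, $r\in\R$,
\begin{equation}\label{loc}
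\PP(|S_j-r|\le1)\lesssim j^{-1/2}\,\bar\omega_j(r).
\end{equation}

\subsection{Bounds for the killed walk}
The following argument is from \cite[Lemma 25]{DSW}. For $x\ge0$, Harris' inequality gives
\[
V(x)\ge\E(S_k^+;\tau_x>k)\ge\E S_k^+\,\PP(\tau_x>k),
\]
and $\E S_k^+\gtrsim\sqrt k$. Hence, for $0\le k\le n$,
\begin{equation}\label{surv}
\PP(\tau_x>k)\lesssim\frac{V_n(x)}{\sqrt{k+1}},\qquad\E\min(\tau_x,n)\lesssim V_n(x)\sqrt n.
\end{equation}

\begin{lemma}\label{Lover}
For $x\ge0$ and $r\ge1$, we have $\E\min(O_x,r)\lesssim r\Lambda(r)$ and $g(x)\lesssim(1+x)\Lambda(1+x)$.
\end{lemma}

\begin{proof}
By \eqref{green}, the expected number of visits to $[0,t]$ before $\tau_x$ is $O((1+t)(1+\min(x,t)))$. A step $X$ can kill the walk only from $[0,X^-)$, and the overshoot is then at most $X^-$. So, for nondecreasing $f\ge0$,
\[
\E f(O_x)\lesssim\E\big[f(X^-)(1+X^-)(1+\min(x,X^-))\big].
\]
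Take $f(t)=\min(t,r)$ and $f(t)=t$.
\end{proof}

\begin{lemma}\label{Ltr}
For $r\ge0$, we have $\PP(\max_{j\le n}|S_j|\ge r)\lesssim\bar\omega_n(r)$. For $0\le k\le n$, $x\ge0$ and $y\in\R$,
\[
\E[\omega_n(x+S_k-y);\tau_x>k]\lesssim\frac{V_n(x)}{\sqrt{k+1}}\,\omega_n(x-y).
\]
\end{lemma}

\begin{proof}
For the first bound we may assume $r\ge2\sqrt n$. Truncating the steps at level $r$ shifts the mean of $S_j$ by at most $n/r\le r/4$. Doob's inequality in $L^4$ then bounds the probability by
\[
n\Theta(r)+cr^{-4}\big(n^2+nr^2\Lambda(r)\big)\lesssim\bar\omega_n(r).
\]

For the second bound, split the expectation according to whether $|S_k|\le|x-y|/2$. By \eqref{surv}, it suffices to prove that
\begin{equation}\label{tail}
\PP(|S_k|>r,\tau_x>k)\lesssim V_n(x)(k+1)^{-1/2}\,\bar\omega_n(r).
\end{equation}
This follows from \eqref{surv} if $r\le8\sqrt n$, and from the first bound if $x\ge\sqrt n$.

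In the remaining case we use a stopping argument as in \cite{DJ,DTW4}. On the event in \eqref{tail} we have $S_k>r$. So the first time $\zeta$ at which $x+S_j>2\sqrt n$ satisfies $\zeta\le k$. The part of the event where $X_\zeta>r/4$ has probability at most
\[
\E\min(\tau_x,n)\,\PP(X>r/4)\lesssim V_n(x)n^{-1/2}\omega_n(r).
\]
On the other part, $S_k-S_\zeta>r/2$. Optional stopping gives $\PP(\zeta<\tau_x)\le V(x)/(2\sqrt n)$. The strong Markov property and the first bound now give \eqref{tail}.
\end{proof}

For $n\ge12$, we split the path into segments of lengths $m,l,m$, where $m=\lfloor n/3\rfloor$ and $l=n-2m$. On the last segment we realize the reversed walk as $\check S_j=S_{n-j}-S_n$, $j\le m$. For $x,y\ge0$, put
\[
Z_x=x+S_m,\qquad\check Z_y=y+\check S_m,\qquad\mathcal A_{x,y}=\{\tau_x>m,\ \check\tau_y>m\}.
\]
The three segments are independent, so two applications of Lemma \ref{Ltr} give
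\begin{equation}\label{twice}
n^{-1/2}\,\E[\omega_n(Z_x-\check Z_y);\mathcal A_{x,y}]\lesssim W_n(x,y)\,\omega_n(x-y).
\end{equation}
If $x+S_n\in[y,y+1]$ and $\tau_x>n$, then $\mathcal A_{x,y+1}$ occurs and $x+S_{n-m}\in[\check Z_{y+1}-1,\check Z_{y+1}]$. Applying \eqref{loc} to the middle segment, we obtain
\begin{equation}\label{ballot}
\PP(x+S_n\in[y,y+1],\tau_x>n)\lesssim W_n(x,y)\,\bar\omega_n(x-y).
\end{equation}
For $n<12$ we have $W_n\asymp1$ and $\PP(|S_n|\ge r)\lesssim\Theta(1+r)$. So \eqref{ballot}, and also Theorems \ref{T1} and \ref{T4}, are trivial for such $n$.

\subsection{An approximate reflection principle}
\begin{lemma}\label{Lrefl}
Let $f$ be $C$-regular. For all $l\ge1$ and $z,z'\ge0$,
\[
\Big|\E[f(z+S_l-z');\tau_z\le l]-\phi_l(z+z')\int f\Big|\le c_C\sqrt l\,\Theta(1+z').
\]
\end{lemma}

\begin{proof}
We may assume $z'\ge2$. Write $\tau=\tau_z$ and $O=O_z$, and put
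\[
D_j(w)=\E[f(S_j-w-z')-f(S_j-w+z')].
\]
By the strong Markov property,
\[
\E[f(z+S_l-z');\tau\le l]=\E[f(z+S_l+z');\tau\le l]+\E[D_{l-\tau}(O);\tau\le l].
\]
On $\{\tau>l\}$ we have $|f(z+S_l+z')|\lesssim z'^{-5}$. So, by regularity, the first term on the right differs from $\phi_l(z+z')\int f$ by at most $c\sqrt l\,\Theta(z')$.

For $0\le w\le z'/2$ and $1\le j\le l$, regularity and \eqref{phi} give
\[
|D_j(w)|\lesssim|\phi_j(z'+w)-\phi_j(z'-w)|+\sqrt l\,\Theta(z')\lesssim\sqrt l\,\big(wz'^{-3}+\Theta(z')\big).
\]
The final bound also holds for $j=0$, by the decay of $f$. By Lemma \ref{Lover}, the event $\{O\le z'/2\}$ therefore contributes at most $c\sqrt l\,\Theta(z')$.

For arbitrary $w$, \eqref{conc} gives $|D_j(w)|\lesssim(j+1)^{-1/2}$. Also $\PP(\tau=k,O>z'/2)\le\PP(X<-z'/2)\lesssim\Theta(z')$ for each $k$. Summing over $k\le l$ shows that $\{O>z'/2\}$ also contributes at most $c\sqrt l\,\Theta(z')$.
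\end{proof}

\subsection{Convolution of the killed walk with the heat kernel}
\begin{lemma}\label{Lsm}
Let $k,l\ge n/4$ be integers with $k+l\le n$. For all $x,y\ge0$,
\[
\Big|\E[\psi_l(x+S_k,y);\tau_x>k]-\frac{V(x)}x\psi_{k+l}(x,y)\Big|\lesssim\min\Big(1,\frac y{\sqrt n}\Big)\frac{V_n(x)}n\,\omega_n(x-y).
\]
\end{lemma}

\begin{proof}
We may assume $y>0$. Write $\tau=\tau_x$, $O=O_x$ and $N=k+l$, and put
\[
u_t(z)=\frac{\sqrt n\,\psi_t(z,y)}{\min(1,y/\sqrt n)}.
\]
This function is odd in $z$ and solves $\partial_tu=u''/2$. By \eqref{der}, for $n/4\le t\le n$ and $0\le i\le4$,
\begin{equation}\label{ub}
|u_t^{(i)}(z)|\lesssim n^{-i/2}e^{-(|z|-y)^2/4n}\lesssim\big(\sqrt n+\big||z|-y\big|\big)^{-i}.
\end{equation}
We must show that $\E[u_l(x+S_k);\tau>k]$ and $V(x)u_N(x)/x$ differ by at most $cB$, where $B=V_n(x)n^{-1/2}\omega_n(x-y)$.

\emph{Step 1: reduction to the boundary term.}
Let $z\ge0$ and $s=\sqrt n+|z-y|$. By \eqref{ub}, the remainder of the second order Taylor expansion of $u_t(z+X)$ is at most $c|X|^3/s^3$ if $|X|\le s/2$, and at most $cX^2/s^2$ otherwise. Also $|u_{t+1}(z)-u_t(z)-u_t''(z)/2|\lesssim s^{-4}$. Hence
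\[
|\E u_t(z+X)-u_{t+1}(z)|\lesssim\Theta(s)=\omega_n(z-y)/n.
\]
Telescope $u_{N-j}(x+S_j)$ up to time $\min(\tau,k)$. By Lemma \ref{Ltr}, the errors add up to at most $cB$. Since $u$ is odd,
\[
\big|\E[u_l(x+S_k);\tau>k]-u_N(x)-\E[u_{N-\tau}(O);\tau\le k]\big|\lesssim B.
\]
As $V(x)=x+g(x)$, it remains to prove that
\begin{equation}\label{bd}
\Big|\E[u_{N-\tau}(O);\tau\le k]-g(x)\frac{u_N(x)}x\Big|\lesssim B.
\end{equation}

\emph{Step 2: the case $x\ge\sqrt n$.}
Here $B\asymp\omega_n(x-y)$, and we bound the two terms in \eqref{bd} separately. By Lemma \ref{Lover}, the second is at most $c\Lambda(\sqrt n)e^{-(x-y)^2/4n}\lesssim B$. For the first, \eqref{ub} gives $|u_t(O)|\lesssim\min(1,O/\sqrt n)$, with an extra factor $e^{-y^2/16n}$ when $O\le y/2$.

If $y>2x$, the first term is therefore at most a constant times
\[
n\PP(X<-y/2)+\Lambda(\sqrt n)e^{-y^2/16n}\lesssim\omega_n(y)\le\omega_n(x-y).
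\]
If $y\le2x$, let $\zeta\le\tau$ be the first time at which $x+S_j<x/2$. If $\zeta=\tau$, then $X_\zeta<-x/2$. If $\zeta<\tau$, we apply Lemma \ref{Lover} to the walk restarted at time $\zeta$. With Lemma \ref{Ltr}, this gives
\[
\E[\min(1,O/\sqrt n);\tau\le n]\lesssim n\PP(X<-x/2)+\bar\omega_n(x)\Lambda(\sqrt n)\lesssim\omega_n(x)\le\omega_n(x-y).
\]

\emph{Step 3: the case $x<\sqrt n$.}
Put $s=\sqrt n+y$, so that $B\asymp V(x)\sqrt n\,\Theta(s)$. Since $\sqrt n\Lambda(\sqrt n)\le s\Lambda(s)$, we have
\begin{equation}\label{B2}
V(x)\,n\Lambda(\sqrt n)\,s^{-3}\lesssim B.
\end{equation}
We compare both terms of \eqref{bd} with $g(x)u_N'(0)=\E[O\,u_N'(0)]$. Note that $u_t(0)=u_t''(0)=0$, and that Lemma \ref{Lover} gives $g(z)\lesssim\Lambda(\sqrt n)(\sqrt n+z)$ for all $z\ge0$.

First, by \eqref{ub} and \eqref{B2},
\[
g(x)\Big|\frac{u_N(x)}x-u_N'(0)\Big|\lesssim g(x)x^2s^{-3}\lesssim B.
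\]
Second, \eqref{ub} gives $|u_t(O)-Ou_t'(0)|\lesssim(O/s)^2\min(1,O/s)$. As $O\le|X_\tau|$, \eqref{surv} yields
\[
\E\big[|u_{N-\tau}(O)-Ou_{N-\tau}'(0)|;\tau\le k\big]\lesssim\E\min(\tau,n)\,\Theta(s)\lesssim B.
\]
Third, \eqref{ub} gives $|\partial_tu_t'(0)|\lesssim s^{-3}$ and $|u_N'(0)|\lesssim ns^{-3}$. Since $k\ge n/4$, it follows that
\[
|u_{N-\tau}'(0)\one_{\{\tau\le k\}}-u_N'(0)|\lesssim s^{-3}\min(\tau,n).
\]
By the Markov property, \eqref{surv} and the bound $\E[x+S_j;\tau>j]\le V(x)$,
\[
\E[O\min(\tau,n)]=\sum_{j=0}^{n-1}\E[g(x+S_j);\tau>j]\lesssim V(x)\,n\Lambda(\sqrt n).
\]
So this third error is at most $cB$ by \eqref{B2}. This proves \eqref{bd}.
\end{proof}

The error coming from the middle segment will be
\[
\mathcal R_l(z,z')=\sqrt l\,\big[\Theta(\sqrt l+|z-z'|)+\Theta(1+z+z')\big].
\]

\begin{lemma}\label{Lend}
For $n\ge12$ and $x,y\ge0$,
\[
\big|\E[\psi_l(Z_x,\check Z_y);\mathcal A_{x,y}]-q_n(x,y)\big|+\E[\mathcal R_l(Z_x,\check Z_y);\mathcal A_{x,y}]\lesssim W_n(x,y)\,\omega_n(x-y).
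\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lsm} to the first segment, conditionally on the last one, and integrate the error by Lemma \ref{Ltr}. Up to $cW_n(x,y)\omega_n(x-y)$, the first expectation equals
\[
\frac{V(x)}x\,\E[\psi_{l+m}(x,\check Z_y);\check\tau_y>m].
\]
Now apply Lemma \ref{Lsm} to the reversed walk. This produces $q_n(x,y)$ with an error of the same size, because $V(x)x^{-1}\min(1,x/\sqrt n)\asymp V_n(x)/\sqrt n$.

For the second expectation, the monotonicity properties of $\Theta$ give
\[
\mathcal R_l(z,z')\lesssim\frac{\omega_n(z-z')}{\sqrt n}+\frac{n\,\omega_n(0)}{(1+z+z')^3}\,\one_{\{z+z'\le\sqrt n\}}.
\]
The first term is handled by \eqref{twice}. For integers $0\le i\le\sqrt n$, \eqref{ballot} gives
\[
\PP(Z_x\in[i,i+1],\tau_x>m)\lesssim V_n(x)(1+i)n^{-3/2}\,\bar\omega_n(x),
\]
and likewise for $\check Z_y$. Moreover,
\[
\sum_{0\le i,j\le\sqrt n}\frac{(1+i)(1+j)}{(1+i+j)^3}\lesssim\sqrt n.
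\]
So the second term contributes at most $cW_n(x,y)\,\omega_n(0)\bar\omega_n(x)\bar\omega_n(y)$. This is at most $cW_n(x,y)\,\omega_n(x-y)$, since $|x-y|\le\max(x,y)$.
\end{proof}

\section{Proofs in the lattice case}\label{S6}
\subsection{Proof of the upper bound}
Let $z,z'\ge0$ be admissible at time $l$. Lemmas \ref{Lfree} and \ref{Lrefl} give
\begin{equation}\label{mid}
\big|P_l(z,z')-\PP(S_l=z'-z)+\hbar\phi_l(z+z')\big|\lesssim\sqrt l\,\Theta(1+z').
\end{equation}
By time reversal, the same bound holds with $\Theta(1+z)$ on the right. Taking the better of the two and using Lemma \ref{Lfree} again, we get
\[
|P_l(z,z')-\hbar\psi_l(z,z')|\lesssim\mathcal R_l(z,z').
\]
For $n\ge12$ and admissible $x,y\ge0$, the Markov property and time reversal give
\[
P_n(x,y)=\E[P_l(Z_x,\check Z_y);\mathcal A_{x,y}].
\]
Theorem \ref{T1} now follows from Lemma \ref{Lend}. \qed

\subsection{Proof of the lower bound}
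The upper bound in Theorem \ref{T2} follows from Theorem \ref{T1}. For the lower bound, we first show that $g$ or $\check g$ is large somewhere.

The function $f(r)=\E(X^--r)^+$ is nonincreasing, and $g(x)$ is the left side of \eqref{green} for this $f$. Since $\nu^+([0,t])\gtrsim t$, we have, for $w\ge0$,
\[
\int\nu^+(dt)f(w+t)\gtrsim\int_0^\infty f(w+t)dt=\tfrac12\E\big[((X^--w)^+)^2\big].
\]
Hence, for large $R$,
\[
\int_R^{2R}g(x)dx\gtrsim\nu^-([R,\tfrac32R])\int_0^{R/2}\E\big[((X^--w)^+)^2\big]dw\gtrsim R\,\E\big[(X^-)^2\min(X^-,R)\big].
\]
Adding the same bound for $\check g$, we find $z\in[R,2R]$ such that $\max(g(z),\check g(z))\gtrsim R\Lambda(R)$.

Fix $d\in\hbar\Z+na$ with $|d|<\hbar$. As $x\to\infty$, we have $P_n(x,x+d)\to\PP(S_n=d)$ and $q_n(x,x+d)\to\phi_n(d)$. Therefore
\[
\sqrt n\,|\PP(S_n=d)-\hbar\phi_n(d)|\le\Delta_n.
\]
Now let $R=K\sqrt n$ with $K$ large. Take $(x,y)=(z,z+d)$ if $g(z)\ge\check g(z)$, and $(x,y)=(z-d,z)$ otherwise. With constants independent of $K$,
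\[
\frac{V(x)\check V(y)}{xy}-1\gtrsim\Lambda(R),\qquad\psi_n(x,y)\gtrsim n^{-1/2}.
\]
By \eqref{mid},
\[
\hbar q_n(x,y)-P_n(x,y)\ge\hbar\psi_n(x,y)\Big(\frac{V(x)\check V(y)}{xy}-1\Big)-\frac{\Delta_n}{\sqrt n}-c\sqrt n\,\Theta(R).
\]
Thus $2\Delta_n\ge(c_1-c_2K^{-2})\Lambda(R)$, with $c_1,c_2>0$ independent of $K$ and $n$. Fix $K$ so large that the bracket is positive, and use $\Lambda(R)\ge\Lambda(\sqrt n)/K$. This proves Theorem \ref{T2}. \qed

For an integer-valued walk with span $1$, we have $d=0$, and replacing $z$ by $\lfloor z\rfloor$ does not decrease $g$ or $\check g$. So the lower bound also holds with the supremum restricted to integer endpoints.

\subsection{Negative endpoints and the exit time}
Put
\[
w_t(x,y)=\frac{\psi_t(x,y)}{xy}=\frac1y\int_0^1(\partial_z\psi_t)(vx,y)\,dv.
\]
This function is symmetric, and even in each variable. By \eqref{der} and the heat equation, for $n\ge2$, $t\in\{n-1,n\}$ and real $x,x',y$,
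\begin{equation}\label{wlip}
|w_t(x',y)-w_n(x,y)|\lesssim\frac1{n(\sqrt n+|y|)}\min\Big(1,\frac{|x-x'|+n-t}{\sqrt n}\Big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{C1}]
For $x<0$ and $n\ge2$, the Markov property and the definition of $V(x)$ give
\begin{align*}
(P_n-\hbar q_n)(x,y)={}&\E\big[(P_{n-1}-\hbar q_{n-1})(x+X,y);x+X\ge0\big]\\
&+\hbar\check V(y)\,\E\big[V(x+X)\big(w_{n-1}(x+X,y)-w_n(x,y)\big);x+X\ge0\big].
\end{align*}
By \eqref{wlip}, the last term is at most $cn^{-2}U_n(x)\check V_n(y)$ in absolute value. Moreover $n^{-1/2}\lesssim\Lambda(\sqrt n)$ and $\check V_n\lesssim\check U_n$. So the asserted bound at time $n-1$ for nonnegative starting points implies it at time $n$ for negative ones.

Theorem \ref{T1} thus gives the case $x<0\le y$ for $n\ge2$. Time reversal gives the case $y<0\le x$, and one more application gives the case $x,y<0$ for $n\ge3$.
\end{proof}

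\begin{proof}[Proof of Corollary \ref{C2}]
We have $\PP(\tau_x=n+1)=\sum_{y\ge0}P_n(x,y)\PP(X<-y)$, and $w_n(x,0)=2n^{-3/2}\phi(x/\sqrt n)$. Apply Corollary \ref{C1}, and then \eqref{wlip} with the two variables exchanged. The error is at most a constant times
\[
\frac{U_n(x)}{n^{3/2}}\sum_{y\ge0}(1+y)\Big[\Lambda(\sqrt n)+\min\Big(1,\frac y{\sqrt n}\Big)\Big]\PP(X<-y)\lesssim\frac{U_n(x)}{n^{3/2}}\Lambda(\sqrt n).\qedhere
\]
\end{proof}

\subsection{Proof of the equivalence}\label{Smd}
Put $h=\sqrt{n\log n}$ and $\delta_1=\min(\delta,1)$. Fix $A$ such that \eqref{zone} implies $|x-y|\le Ah$ for large $n$, and fix an integer $N\ge4(A+1)^2/\delta_1$. Divide time into blocks $0=t_0<\dots<t_N=n$, with lengths $m_i=t_i-t_{i-1}\in[n/(2N),2n/N]$. On each block a typical increment will be small enough for Theorem \ref{T1} to give a relative error tending to zero. All estimates below are uniform in the zone \eqref{zone}.

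\emph{Step 1: typical paths.}
For $z=(z_1,\dots,z_{N-1})\in[0,\infty)^{N-1}$, put $z_0=x$, $z_N=y$, and
\[
d_i=z_i-z_{i-1},\qquad e_i=d_i-(y-x)m_i/n.
\]
Let $\mathcal G$ be the set where $|e_i|\le hm_i/n$ for all $i$. On $\mathcal G$ we have $e^{d_i^2/2m_i}\le n^{\delta_1/4}$. So Theorem \ref{T1} and \eqref{qW} give $P_{m_i}(z_{i-1},z_i)\sim\hbar q_{m_i}(z_{i-1},z_i)$ at admissible points. The paths with $(x+S_{t_i})_{0<i<N}\in\mathcal G$ therefore contribute $(1+o(1))\hbar^N\sum_{\mathcal G}F$ to $P_n(x,y)$. The sum is over admissible points, and
\[
F(z)=\prod_{i=1}^Nq_{m_i}(z_{i-1},z_i).
\]
Compare $F$ with $F_0(z)=\frac{V(x)\check V(y)}{xy}\prod_i\psi_{m_i}(z_{i-1},z_i)$. We have
\[
F=F_0\prod_{0<i<N}\frac{V(z_i)\check V(z_i)}{z_i^2}\ge F_0,\qquad\int_{[0,\infty)^{N-1}}F_0=q_n(x,y).
\]
Since $\sum d_i^2/m_i=(y-x)^2/n+\sum e_i^2/m_i$, \eqref{qW} yields
\begin{equation}\label{maj}
F(z)\lesssim q_n(x,y)\,(\log n)^{N/2}\,n^{-(N-1)/2}\exp\Big(-\sum_i\frac{e_i^2}{4m_i}\Big).
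\end{equation}
Let $\mathcal G_0$ be the set where $|e_i|\le hm_i/(2n)$ for all $i$, and $z_i\ge2n^{1/4}$ for $0<i<N$. Outside $\mathcal G_0$, the integral and the lattice sum of the right side of \eqref{maj} are $o(q_n(x,y))$, because each excluded condition gains a power of $n$.

Points within bounded distance of $\mathcal G_0$ belong to $\mathcal G$ and satisfy $F/F_0\to1$. At such points also $|\nabla\log F_0|\lesssim n^{-1/4}$, because
\[
|\partial_u\log\psi_t(u,v)|\le|u-v|/t+1/u\qquad(u,v>0).
\]
Comparing the sum with the integral, we get $\hbar^{N-1}\sum_{\mathcal G}F\sim q_n(x,y)$. Thus the typical paths contribute $(1+o(1))\hbar q_n(x,y)$.

It remains to show that $\PP(\mathcal E\cap\mathcal B)=o(q_n(x,y))$, where $\mathcal E=\{x+S_n\in[y,y+1],\tau_x>n\}$ and
\[
\mathcal B=\big\{|S_{t_i}-S_{t_{i-1}}-(y-x)m_i/n|\ge hm_i/n-2\text{ for some }i\big\}.
\]
These events are slightly larger than needed, so that Steps 2 and 3 also apply to non-lattice laws. Put $\beta=12N$, $A'=\beta(A+1)$ and $b=\delta_1h/(4A')$.

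\emph{Step 2: paths with a step larger than $b$.}
For $j\le n/2$, condition on the first $j$ steps and use \eqref{surv} and \eqref{ballot}:
\[
\PP(\mathcal E,|X_j|>b)\lesssim\frac{V_n(x)}{\sqrt j}\,\PP(|X|>b)\,\frac{\check V_n(y)}n.
\]
For $j>n/2$, condition instead on $X_j,\dots,X_n$. The reversed walk started at $y+1$ must survive $n-j$ steps, so the same bound holds with $\sqrt{n-j+1}$ in place of $\sqrt j$. Summing over $j$ gives
\[
\PP\big(\mathcal E,\max_j|X_j|>b\big)\lesssim W_n(x,y)\,n\PP(|X|>b)=o\big(W_n(x,y)\,n^{-\delta/2}(\log n)^{-1-\delta/2}\big).
\]
By \eqref{qW}, this is $o(q_n(x,y))$ in the zone \eqref{zone}.

\emph{Step 3: the remaining paths.}
If $|\lambda|\le A'h/n$, then $e^{|\lambda|b}\le n^{\delta_1/4}$. The inequality $e^u\le1+u+u^2/2+|u|^{2+\delta_1}e^{|u|}$ therefore gives
\begin{equation}\label{mgf}
\E(e^{\lambda X};|X|\le b)\le1+|\lambda|\,\E(|X|;|X|>b)+\frac{\lambda^2}2+c|\lambda|^{2+\delta_1}n^{\delta_1/4}\le e^{\lambda^2/2+c/n}.
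\end{equation}
Fix the block $i$ and the sign of the deviation in $\mathcal B$. Let $\lambda=(y-x)/n$, and let $\mu=\pm h/n$ have that sign. Put $\lambda_j=\lambda+\mu$ for $j$ in block $i$, and $\lambda_j=\lambda$ otherwise. Define
\[
Y_j=e^{\lambda_jX_j-\lambda_j^2/2}\,\one_{\{|X_j|\le b\}}.
\]
On the corresponding part of $\mathcal E\cap\mathcal B\cap\{\max_j|X_j|\le b\}$, we have $\prod_jY_j\gtrsim e^{\lambda^2n/2+\mu^2m_i/2}$. So the probability of this part is at most
\begin{equation}\label{cheb}
c\,e^{-(x-y)^2/2n}\,n^{-1/(4N)}\,\E\Big[\prod_jY_j;\mathcal E\Big].
\end{equation}

Let $k=\lfloor n/\log n\rfloor$, and let $\mathcal J$ consist of the first $2k$ and the last $k$ indices. Condition on the steps outside $\mathcal J$. Apply \eqref{surv} to the first $k$ steps and to the reversed last $k$ steps, and apply \eqref{conc} to the other $k$ steps in $\mathcal J$. This bounds the conditional probability of $\mathcal E$ by $cW_n(x,y)(\log n)^{3/2}$.

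By \eqref{mgf}, both $\prod_{j\notin\mathcal J}\E Y_j$ and $\prod_{j\in\mathcal J}\E Y_j^\beta$ are bounded. The conditional H\"older inequality and the bound $W_n\gtrsim n^{-3/2}$ give
\[
\E\Big[\prod_jY_j;\mathcal E\Big]\lesssim\big(W_n(x,y)(\log n)^{3/2}\big)^{1-1/\beta}\lesssim W_n(x,y)\,n^{1/(8N)}(\log n)^{3/2}.
\]
By \eqref{qW}, the quantity \eqref{cheb} is $o(q_n(x,y))$. This proves part 1 of Theorem \ref{T3}.

\emph{Step 4: sharpness.}
We may assume $M_n\le\log n$. Let
\[
r_n=\Big\lfloor\sqrt{n\big(\delta\log n+(2+\delta)\log\log n+M_n\big)}\Big\rfloor.
\]
Choose an infinite set $\mathcal N$ of integers on which the $r_n$ are distinct and at least $2$, and such that $\sum_{n\in\mathcal N}e^{-M_n/4}<1/2$. For $n\in\mathcal N$, give each of the points $\pm r_n$ the mass $e^{-M_n/4}r_n^{-2-\delta}$. Place the remaining mass symmetrically on $\{-1,0,1\}$ so that the variance is $1$. The resulting law has maximal span $1$ and a finite moment of order $2+\delta$.

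Let $n\in\mathcal N$ be large, and consider paths with exactly one step equal to $r_n$. The local limit theorem and \eqref{conc} give
\[
\PP(S_n=r_n)\ge n\PP(X=r_n)\big[\PP(S_{n-1}=0)-c\sqrt n\,\PP(X=r_n)\big]\gtrsim\sqrt n\,\PP(X=r_n).
\]
Consequently,
\[
\lim_{x\to\infty}\frac{P_n(x,x+r_n)}{q_n(x,x+r_n)}=\frac{\PP(S_n=r_n)}{\phi_n(r_n)}\gtrsim e^{M_n/4}.
\]
The right side tends to infinity along $\mathcal N$, which proves part 2. \qed

\section{Proofs in the non-lattice case}\label{S7}
\subsection{Proof of Theorem \ref{T4}}
Write $K(z,J)=\PP(z+S_l\in J,\tau_z>l)$, and let $|J|$ be the length of $J$. Let $z,z'\ge0$, and let $J\subset[z'-2,z'+2]$ be an interval. Apply Lemma \ref{Lrefl} to the functions $f_\pm$ that Lemma \ref{Lfree} associates with $J-z'$, taking $T$ large. This gives
\begin{equation}\label{nl1}
\big|K(z,J)-|J|\psi_l(z,z')\big|\le\ee\psi_l(z,z')+c_\ee\sqrt l\,\big[\Theta(\sqrt l+|z-z'|)+\Theta(1+z')\big].
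\end{equation}
Under Cram\'er's condition we use the indicator itself, and then $\ee=0$ is allowed here and below.

Suppose now that $J\subset[z'-1,z']\cap[0,\infty)$ has endpoints $z_-\le z_+$. Time reversal gives
\[
\check K(z_-,z+z_--J)\le K(z,J)\le\check K(z_+,z+z_+-J).
\]
Apply \eqref{nl1} to the reversed walk. By \eqref{phi}, moving the second argument of $\psi_l(z,z')$ by at most $1$ changes it by at most $c\sqrt l\,\Theta(\sqrt l+|z-z'|)$. Hence \eqref{nl1} also holds with $\Theta(1+z)$ in place of $\Theta(1+z')$. Taking the better of the two bounds, we obtain
\begin{equation}\label{nl2}
\Big|K(z,J)-\int_J\psi_l(z,w)dw\Big|\le\ee\psi_l(z,z')+c_\ee\mathcal R_l(z,z').
\end{equation}

Let $n\ge12$ and $y\ge0$, and let $I\subset[y,y+1]$ be an interval. The set
\[
J=\{\check Z_v:v\in I,\ \check\tau_v>m\}
\]
is an interval determined by the last segment. It is contained in $[\check Z_{y+1}-1,\check Z_{y+1}]\cap[0,\infty)$, and it is empty unless $\check\tau_{y+1}>m$. We have
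\begin{align*}
\PP(x+S_n\in I,\tau_x>n)&=\E[K(Z_x,J);\mathcal A_{x,y+1}],\\
\E\Big[\int_J\psi_l(Z_x,w)dw;\mathcal A_{x,y+1}\Big]&=\int_I\E[\psi_l(Z_x,\check Z_v);\mathcal A_{x,v}]\,dv.
\end{align*}
So \eqref{nl2} and Lemma \ref{Lend} give
\[
\Big|\PP(x+S_n\in I,\tau_x>n)-\int_Iq_n(x,v)dv\Big|\le\ee\,q_n(x,y+1)+c_\ee W_n(x,y)\,\omega_n(x-y).
\]
If $|x-y|\le n$, then $q_n(x,y+1)\asymp q_n(x,v)$ for $v\in I$, by \eqref{qsize}. Otherwise $q_n(x,y+1)\lesssim W_n(x,y)\omega_n(x-y)$, by \eqref{qW}. To finish, cut a general interval into pieces with lengths in $[\min(v_0,1)/2,1]$, add the bounds, and rename $\ee$. \qed

\subsection{Proof of Theorem \ref{T5}}
By cutting $I$ as above, we may assume that $I\subset[y,y+1]$ with $y=\inf I$, and that $|I|\gtrsim1$. We keep the notation of Section \ref{Smd}. For each $z\in\mathcal G$ with integer coordinates, consider the event
\[
\mathcal E_z=\{x+S_{t_i}\in[z_i,z_i+1)\text{ for }0<i<N,\ x+S_n\in I,\ \tau_x>n\}.
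\]
These events are disjoint. The part of $\{x+S_n\in I,\tau_x>n\}$ that they do not cover lies in $\mathcal E\cap\mathcal B$. By Steps 2 and 3, its probability is $o(q_n(x,y))$.

Apply Theorem \ref{T4} to each block, with $\ee$ arbitrarily small. The probability of surviving and moving from any point of one prescribed interval into the next is $1+o(1)$ times the integral of $q_{m_i}$ over the latter. By \eqref{qsize}, it follows that $\PP(\mathcal E_z)\lesssim F(z)$.

If the unit cube $z+[0,1)^{N-1}$ meets $\mathcal G_0$, then $F/F_0\to1$ on it and $|\nabla\log F_0|\lesssim n^{-1/4}$, as in Step 1. So $\PP(\mathcal E_z)$ is $1+o(1)$ times the integral of $F_0$ over this cube and over the endpoint $z_N\in I$. By \eqref{maj}, the other cubes contribute $o(q_n(x,y))$, both to the sum and to the integral. Hence
\[
\sum_z\PP(\mathcal E_z)\sim\int_Iq_n(x,v)dv.
\]
The right side is of order $q_n(x,y)$ by \eqref{qsize}, which completes the proof. \qed

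\end{document}
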